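\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\d}{\text{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\var}{{\rm Var\,}}
\numberwithin{equation}{section}

\begin{document}

\title{On the best constants for maximal operators of convolution type at the derivative level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the heat flow maximal function satisfies $\|\nabla u^*\|_p^p\le \frac{p^2}{4(p-1)}\|\nabla u\|_p^p$ for every $1<p<\infty$ and in every dimension. For the centered Hardy-Littlewood operator $M$ on the line, we find the exact constant in $\|(Mf)'\|_p\le C\|f'\|_p$ over peak-shaped functions. We also obtain an identity for the energy lost under $M$, which shows that every convex energy decreases when the optimal radius has no jumps. The conjecture $\var(Mf)\le\var(f)$ is not settled here.
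\end{abstract}

\section{Introduction}

\subsection{A brief historical background}
Kinnunen \cite{Ki} showed that the centered Hardy-Littlewood maximal operator $M$ is bounded on $W^{1,p}(\R^d)$ for $p>1$, and Luiro \cite{Lu} showed that it is continuous there. For $p=1$ the derivative bound is due to Kurka \cite{Ku} on the line. It was recently obtained in the plane \cite{OA} and in all dimensions \cite{Lo}. Endpoint continuity for centered operators was first proved by Gonz\'alez-Riquelme \cite{GR}, for the heat and Poisson kernels on the line, among others.

Much less is known about constants. It is conjectured that
\begin{equation}\label{conj}
\var(Mf)\le \var(f)
\end{equation}
on the line. This holds for characteristic functions \cite{BW}; see \cite{CW} for a recent account. For the uncentered operator on the line, the best constant in the derivative inequality was found in \cite{AP} for $p=1$, and by Liao, Madrid and Palsson \cite{LMP} for $1<p<\infty$.

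For the heat flow maximal function
$$u^*(x)=\sup_{t>0}e^{t\Delta}|u|(x),$$
Carneiro and Svaiter \cite{CS} proved $\|\nabla u^*\|_p\le\|\nabla u\|_p$ when $d=1$, and also when $p\in\{2,\infty\}$ in any dimension. Their argument for $p<\infty$ rests on the subharmonicity of $u^*$ in $\{u^*>|u|\}$, and it was extended to other gradient flows in \cite{BES}. For the remaining pairs $(p,d)$, Kinnunen's pointwise bound and the maximal theorem for semigroups \cite{St} give the constant $p/(p-1)$.

\subsection{Main results}
Our first result extends the $L^2$ inequality of Carneiro and Svaiter to all exponents.

\begin{theorem}\label{heat}
Let $d\ge1$ and $1<p<\infty$. For every $u\in W^{1,p}(\R^d)$,
$$\|\nabla u^*\|_p\le \Big(\frac{p^2}{4(p-1)}\Big)^{1/p}\|\nabla u\|_p .$$
\end{theorem}

The constant equals $1$ at $p=2$, is $1+O((p-2)^2)$ near that point, and tends to $1$ as $p\to\infty$. It is smaller than $p/(p-1)$ for every $p$. No dimension-free constant can stay bounded as $p\to1$; see Section \ref{remarks}. The proof does not use subharmonicity.

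We now turn to $M$ on the line. Following Grafakos, Montgomery-Smith and Motrunich \cite{GMM}, we call a function $f\ge0$ \emph{peak-shaped} if it is convex on each side of some point. They computed the $L^p$ norm of $M$ on this class. Our second result is the corresponding statement for derivatives.

\begin{theorem}\label{peak}
Let $1<p<\infty$ and
$$c_p=\min_{\tau>0}\frac1{2\tau}\int_{1-\tau}^{1+\tau}|t|^{1-1/p}\,\d t .$$
Every peak-shaped $f\in W^{1,p}(\R)$ satisfies $\|(Mf)'\|_p\le c_p\|f'\|_p$, and the constant cannot be lowered. We have $c_p<1$ and $c_2=(3/4)^{1/4}$.
\end{theorem}

The idea of changing variables to the endpoints of the optimal interval and integrating by parts comes from \cite{GMM} and \cite{LMP}.

To state the last result, write
\begin{equation}\label{defs}
A(x,r)=\frac1{2r}\int_{x-r}^{x+r}f,\qquad \xi=\frac{f(x+r)-A}{r},\qquad \zeta=\frac{A-f(x-r)}{r},
\end{equation}
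with $A(x,0)=f(x)$. An \emph{optimal radius} is a function $\rho\ge0$ with $Mf(x)=A(x,\rho(x))$ for all $x$.

\begin{theorem}\label{defect}
Let $0\le f\in C_c^2(\R)$, and let $\Phi\in C^1(\R)$ be convex with $\Phi(0)=\Phi'(0)=0$. Suppose that $f$ has an optimal radius $\rho$ which is $C^1$ outside a finite set $S$ and has finite one-sided limits on $S$. Then
\begin{align*}
\int_\R\big[\Phi(f')-\Phi((Mf)')\big]\,\d x
={}&\frac12\int_\R\int_0^{\rho(x)}\frac{(\xi-\zeta)(\Phi'(\xi)-\Phi'(\zeta))}{r}\,\d r\,\d x\\
&+\frac12\sum_{x\in S}\int_{\rho(x-)}^{\rho(x+)}\big[\Phi(\xi)-\Phi(\zeta)\big]\,\d r .
\end{align*}
In particular, if $\rho$ is continuous, then $\|(Mf)'\|_p\le\|f'\|_p$ for all $1\le p\le\infty$.
\end{theorem}

These results fall short of \eqref{conj}. Theorem \ref{defect} confines any possible failure, for the functions it covers, to the jumps of the optimal radius. We have not been able to control the jump terms in general.

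\section{Preliminaries}
For $1<p<\infty$ both maximal operators are sublinear and bounded on $L^p$. Hence, if $f_j\to f$ in $W^{1,p}$, the maximal functions converge in $L^p$. By lower semicontinuity of the $L^p$ norm of the gradient, it suffices to prove the inequalities of Theorems \ref{heat} and \ref{peak} on dense classes. Since $|\nabla|u||=|\nabla u|$ a.e., in Theorem \ref{heat} we may assume $0\le u\in C_c^\infty(\R^d)$.

We first record the identities satisfied at an optimal radius.

\begin{lemma}\label{first}
Let $f\ge0$ be Lipschitz. Suppose that $Mf$ is differentiable at $x$ and that $Mf(x)=A(x,r)$ with $r>0$. Then $\xi(x,r)=\zeta(x,r)=(Mf)'(x)$, that is,
$$f(x\pm r)=Mf(x)\pm r\,(Mf)'(x).$$
\end{lemma}

\begin{proof}
Direct differentiation gives
\begin{equation}\label{AxAr}
A_x=\tfrac12(\xi+\zeta),\qquad A_r=\tfrac12(\xi-\zeta).
\end{equation}
Optimality gives $A_r(x,r)=0$. The function $Mf-A(\cdot,r)$ is nonnegative and vanishes at $x$, so $(Mf)'(x)=A_x(x,r)$.
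\end{proof}

The next lemma describes the constant $c_p$. From now on $\gamma=1-1/p$.

\begin{lemma}\label{constants}
The minimum defining $c=c_p$ is attained at some $\tau>1$, and $c<1$. The numbers
$$k=\frac{1+\gamma\tau}{\tau+1},\qquad l=\frac{1-\gamma\tau}{\tau-1}$$
satisfy $0<k<1$, $l>0$ and
\begin{align}
pk^{p-1}-(p-1)k^p+(p-1)k^{p-1}(1-k)\,\tau&=c^{-p},\label{k}\\
pl^{p-1}+(p-1)l^p-(p-1)l^{p-1}(1+l)\,\tau&=c^{-p}.\label{l}
\end{align}
\end{lemma}

\begin{proof}
The average defining $c$ tends to $1$ as $\tau\to0$ and to $\infty$ as $\tau\to\infty$. By strict concavity of $t^\gamma$, it has negative derivative on $(0,1]$. So the minimum is attained at some $\tau>1$, and $c<1$. The vanishing of the derivative and the value of the average give
$$(\tau+1)^\gamma+(\tau-1)^\gamma=2c,\qquad (\tau+1)^{\gamma+1}+(\tau-1)^{\gamma+1}=2\tau(\gamma+1)c .$$
It follows that
\begin{equation}\label{tau}
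(\tau\pm1)^\gamma=c\,(1\pm\gamma\tau).
\end{equation}
Thus $l>0$ and $k^p(\tau+1)=l^p(\tau-1)=c^{-p}$. Moreover,
$$1-k=\frac{\tau}{p(\tau+1)},\qquad 1+l=\frac{\tau}{p(\tau-1)}.$$
The left side of \eqref{k} therefore equals
$$k^{p-1}\big[k+p(1-k)(1+\gamma\tau)\big]=k^p(\tau+1),$$
and the left side of \eqref{l} equals
$$l^{p-1}\big[-l+p(1+l)(1-\gamma\tau)\big]=l^p(\tau-1).\qedhere$$
\end{proof}

For $p=2$, multiplying the two identities \eqref{tau} and subtracting their squares gives $\sqrt{\tau^2-1}=c^2(1-\tau^2/4)$ and $c^2\tau=1$. Hence $\tau^2=4/3$ and $c_2^2=\sqrt3/2$.

\section{New tools}
Fix $0\le u\in C_c^\infty(\R^d)$ and $\delta,T>0$. Put $U=e^{t\Delta}u$ and
$$\Psi(z)=(\delta^2+|z|^2)^{p/2}-\delta^p,\qquad E(v)=\int_{\R^d}\Psi(\nabla v)\,\d x .$$
The function $\Psi$ is smooth and convex. We set
$$X=\Delta U=U_t,\qquad Y=\operatorname{div}\big(\nabla\Psi(\nabla U)\big).$$
The functions $U$, $X$, $Y$ and their derivatives decay rapidly in $x$, uniformly for $0\le t\le T$. This justifies the integrations by parts below.

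The first lemma bounds the energy of the maximal function by a space-time integral that involves only $U$.

\begin{lemma}\label{running}
Let $u_T=\max_{0\le t\le T}U(\cdot,t)$. Then
$$E(u_T)\le E(U(\cdot,T))+\int_0^T\!\!\int_{\R^d}(XY)_+\,\d x\,\d t .$$
\end{lemma}

\begin{proof}
Let $t_j=jT/n$, $U_j=U(\cdot,t_j)$, $Y_j=Y(\cdot,t_j)$ and $v_j=\max_{j\le i\le n}U_i$. By convexity of $\Psi$,
\begin{align*}
E(v_j)-E(v_{j+1})&=\int_{\{U_j>v_{j+1}\}}\big[\Psi(\nabla U_j)-\Psi(\nabla v_{j+1})\big]\\
&\le\int\nabla\Psi(\nabla U_j)\cdot\nabla(U_j-v_{j+1})_+
=-\int Y_j\,(U_j-v_{j+1})_+ .
\end{align*}
Since $v_{j+1}\ge U_{j+1}$, we have
$$(U_j-v_{j+1})_+\le (U_j-U_{j+1})_+\le\int_{t_j}^{t_{j+1}}X_-\,\d t ,$$
where $X_-=\max(-X,0)$. Summing in $j$ gives
$$E(v_0)\le E(U(\cdot,T))+\sum_{j=0}^{n-1}\int_{t_j}^{t_{j+1}}\!\!\int (Y_j)_-\,X_-\,\d x\,\d t .$$
As $n\to\infty$, the sum tends to $\iint Y_-X_-\le\iint(XY)_+$. Also $v_0\to u_T$ uniformly, and the Lipschitz constants stay bounded. Since $\Psi$ is convex and nonnegative, $E(u_T)\le\liminf_n E(v_0)$.
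\end{proof}

The product $XY$ has no sign when $p\ne2$. The second lemma controls its positive part by the rate at which the heat flow dissipates $E$.

\begin{lemma}\label{bochner}
For every $t\in[0,T]$,
$$\int_{\R^d}(XY)_+\,\d x\le\frac{p^2}{4(p-1)}\int_{\R^d}XY\,\d x=-\frac{p^2}{4(p-1)}\,\frac{\d}{\d t}E(U(\cdot,t)).$$
\end{lemma}

\begin{proof}
The equality follows from one integration by parts. Let $\nu=\nabla U/|\nabla U|$, with any unit vector where $\nabla U=0$, and put
$$\omega=p(\delta^2+|\nabla U|^2)^{p/2-1},\qquad \kappa=\frac{|\nabla U|^2}{\delta^2+|\nabla U|^2},\qquad Z=\langle D^2U\,\nu,\nu\rangle .$$
Then
$$D^2\Psi(\nabla U)=\omega\big(I+(p-2)\kappa\,\nu\otimes\nu\big),\qquad Y=\omega\big(X+(p-2)\kappa Z\big).$$
Integrating by parts twice, as in Bochner's formula, we get
\begin{equation}\label{diss}
\begin{split}
\int XY&=\int\sum_i\big\langle D^2\Psi(\nabla U)\,\nabla\partial_iU,\nabla\partial_iU\big\rangle\\
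&=\int\omega\big(|D^2U|^2+(p-2)\kappa|D^2U\,\nu|^2\big)\ge\int\omega\big(1+(p-2)\kappa\big)Z^2 .
\end{split}
\end{equation}
In the last step we used $|D^2U|^2\ge|D^2U\,\nu|^2\ge Z^2$ and $1+(p-2)\kappa>0$.

Now observe that
$$XY+\frac{(p-2)^2}{4}\,\omega\kappa^2Z^2=\omega\Big(X+\frac{p-2}{2}\,\kappa Z\Big)^2 .$$
This quantity is nonnegative and at least $XY$, so it is at least $(XY)_+$. Since $0\le\kappa\le1$, we have $(p-1)\kappa^2\le1+(p-2)\kappa$. By \eqref{diss},
$$\int(XY)_+\le\Big(1+\frac{(p-2)^2}{4(p-1)}\Big)\int XY=\frac{p^2}{4(p-1)}\int XY.\qedhere$$
\end{proof}

The last tool concerns the averages \eqref{defs}. It says that the pair $(\xi,\zeta)$ solves the two-speed system of Goldstein and Kac \cite{Ka}, with switching rate $1/r$. This system is a first-order form of the Euler-Poisson-Darboux equation.

\begin{lemma}\label{telegraph}
If $f\in C^2(\R)$ and $\Phi\in C^1(\R)$, then for $r>0$
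$$\partial_x\big[\Phi(\xi)-\Phi(\zeta)\big]=\partial_r\big[\Phi(\xi)+\Phi(\zeta)\big]+\frac{(\xi-\zeta)(\Phi'(\xi)-\Phi'(\zeta))}{r}.$$
\end{lemma}

\begin{proof}
The operator $\partial_r-\partial_x$ annihilates $f(x+r)$, and $\partial_r+\partial_x$ annihilates $f(x-r)$. Hence \eqref{AxAr} gives
$$(\partial_r-\partial_x)\xi=\frac{\zeta-\xi}{r},\qquad(\partial_r+\partial_x)\zeta=\frac{\xi-\zeta}{r}.$$
Multiply the first equation by $\Phi'(\xi)$, the second by $\Phi'(\zeta)$, and add.
\end{proof}

\section{Proofs of the theorems}

\subsection{Proof of Theorem \ref{heat}}
Let $K_p=p^2/(4(p-1))$, so that $K_p\ge1$. By Lemmas \ref{running} and \ref{bochner},
$$E(u_T)\le E(U(\cdot,T))+K_p\big[E(u)-E(U(\cdot,T))\big]\le K_p\,E(u).$$
Let $\delta\to0$. We use Fatou's lemma on the left, and the fact that $u\in C_c^\infty$ on the right. This gives $\|\nabla u_T\|_p^p\le K_p\|\nabla u\|_p^p$. Finally, $u_T\to u^*$ in $L^p$ as $T\to\infty$, and the theorem follows by lower semicontinuity. \qed

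\subsection{Proof of Theorem \ref{peak}}
Place the peak at $0$. A nonzero peak-shaped $f\in W^{1,p}(\R)$ is nondecreasing on $(-\infty,0]$ and nonincreasing on $[0,\infty)$. We may assume that $f$ is $C^2$ with $f''>0$ on each of these closed half-lines, and that it decays exponentially. Indeed, the following steps change $f$ arbitrarily little in $W^{1,p}$:
\begin{itemize}
\item replace $f$ by $(f-\varepsilon)_+$;
\item on each half-line, take a smooth average of small translates, using only values from that half-line;
\item multiply one half by a constant close to $1$ to restore continuity at $0$;
\item add $\varepsilon e^{-|x|}$.
\end{itemize}

\emph{Step 1: the optimal interval.} Fix $x>0$ and let $h(r)=r^2A_r(x,r)$. Then $h(0+)=0$ and
$$h'(r)=\tfrac r2\big(f'(x+r)-f'(x-r)\big).$$
This is positive for $r<x$ and negative for $r>x$. Also $h(r)\to-\frac12\int f<0$ as $r\to\infty$. So $h$ has exactly one positive zero $r(x)$. It satisfies $r(x)>x$ and is the unique optimal radius. By the implicit function theorem it is a $C^1$ function of $x$.

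Put $a=x-r(x)<0$, $b=x+r(x)$, $w=Mf$ and $q=-w'$. Lemma \ref{first} gives
\begin{equation}\label{ends}
f(b)=w-rq,\qquad f(a)=w+rq .
\end{equation}
In particular $q$ is $C^1$. Since $f(b)<f(x)\le w(x)$, we have $q>0$. Differentiating \eqref{ends} yields
\begin{equation}\label{der}
f'(b)\,b'=-q\,b'-rq',\qquad f'(a)\,a'=-q\,a'+rq' .
\end{equation}

We claim that $a'<0<b'$. Let $\ell$ be the line through $(a,f(a))$ and $(b,f(b))$. It has slope $-q$, and $\int_a^b(f-\ell)=0$. As $f$ increases on $[a,0]$, we have $f>\ell$ on $(a,0]$. Hence $f<\ell$ somewhere in $(0,b)$, and convexity gives $f'(b)+q>0$. Adding the two identities in \eqref{der} and using $a'+b'=2$, we obtain
$$a'=-\frac{2\,(f'(b)+q)}{f'(a)-f'(b)}<0 .$$
Then $b'=2-a'>0$, which proves the claim.

\emph{Step 2: the inequality.} For $s,\sigma\ge0$, convexity gives $s^p\ge p\sigma^{p-1}s-(p-1)\sigma^p$. Let $k,l,\tau$ be as in Lemma \ref{constants}. We apply this inequality with $(s,\sigma)=(-f'(b),kq)$ and with $(s,\sigma)=(f'(a),lq)$. Using \eqref{der}, $b'=r'+1$ and $|a'|=r'-1$, we get
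\begin{align*}
|f'(b)|^p\,b'&\ge\big[pk^{p-1}-(p-1)k^p+(p-1)k^{p-1}(1-k)\,r'\big]q^p+k^{p-1}(rq^p)',\\
|f'(a)|^p\,|a'|&\ge\big[pl^{p-1}+(p-1)l^p-(p-1)l^{p-1}(1+l)\,r'\big]q^p-l^{p-1}(rq^p)'.
\end{align*}
Choose $\theta\in(0,1)$ such that
$$\theta k^{p-1}(1-k)=(1-\theta)l^{p-1}(1+l).$$
In the convex combination of the two brackets with weights $\theta$ and $1-\theta$, the coefficient of $r'$ vanishes. We may therefore evaluate it at $r'=\tau$. By \eqref{k} and \eqref{l} it equals $c_p^{-p}$.

The term $rq^p$ vanishes at both ends of $(0,\infty)$. Indeed, $q\le\|f'\|_\infty$ and $rq=f(a)-w\le f(0)-f(x)$, which handles $x\to0$. As $x\to\infty$ we use $q\le f(0)/r$ and $r>x$.

We now integrate over $x\in(0,\infty)$. By Step 1, $b$ and $a$ are injective, with values in $(0,\infty)$ and $(-\infty,0)$ respectively. Thus
$$\theta\int_0^\infty|f'|^p+(1-\theta)\int_{-\infty}^0|f'|^p\ge c_p^{-p}\int_0^\infty|(Mf)'|^p .$$
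Adding the same inequality for $f(-\,\cdot)$ gives $\|(Mf)'\|_p\le c_p\|f'\|_p$.

\emph{Step 3: sharpness.} Let $g_\varepsilon(t)=\min\{\varepsilon^{\gamma-1}|t|,\,|t|^\gamma,\,1\}$ and $f_\varepsilon=1-g_\varepsilon$. Then $f_\varepsilon$ is peak-shaped and
$$\|f_\varepsilon'\|_p^p=2+2\gamma^p\log(1/\varepsilon).$$
Suppose $N\varepsilon\le x\le1/N$. As $N\to\infty$, the function $t\mapsto x^{-\gamma}g_\varepsilon(xt)$ converges locally uniformly to $|t|^\gamma$, uniformly in such $x$ and $\varepsilon$. It is also increasing in $|t|$, so large radii do not affect the infimum of its averages centered at $1$. Therefore
$$1-Mf_\varepsilon(x)=(c_p+o_N(1))\,x^\gamma$$
in this range. Fix $\lambda>1$. If $x$ and $\lambda x$ both lie in the range, H\"older's inequality gives
$$\int_x^{\lambda x}|(Mf_\varepsilon)'|^p\ge\frac{c_p^p(\lambda^\gamma-1)^p}{(\lambda-1)^{p-1}}+o_N(1).$$
The range contains $\log(1/\varepsilon)/\log\lambda+O_{N,\lambda}(1)$ disjoint intervals of this form, and $Mf_\varepsilon$ is even. Letting $\varepsilon\to0$ and then $N\to\infty$, we obtain
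$$\liminf_{\varepsilon\to0}\frac{\|(Mf_\varepsilon)'\|_p^p}{\|f_\varepsilon'\|_p^p}\ge\frac{c_p^p\,(\lambda^\gamma-1)^p}{\gamma^p(\lambda-1)^{p-1}\log\lambda}.$$
The right side tends to $c_p^p$ as $\lambda\to1$. \qed

\subsection{Proof of Theorem \ref{defect}}
We have
$$\xi=\frac12\int_{-1}^1(1+s)f'(x+rs)\,\d s,\qquad \zeta=\frac12\int_{-1}^1(1-s)f'(x+rs)\,\d s .$$
So $\xi$ and $\zeta$ are $C^1$ up to $r=0$, where both equal $f'(x)$. For $x\notin S$ we have $\xi=\zeta=(Mf)'$ at $(x,\rho(x))$. This is Lemma \ref{first} if $\rho(x)>0$. If $\rho(x)=0$, it holds because $Mf-f\ge0$ vanishes at $x$. Define
$$K(x)=\int_0^{\rho(x)}\big[\Phi(\xi)-\Phi(\zeta)\big]\,\d r .$$
The integrand vanishes at $r=\rho(x)$, so $\rho'$ does not appear in $K'$. By Lemma \ref{telegraph}, outside $S$,
$$K'=2\Phi((Mf)')-2\Phi(f')+\int_0^{\rho}\frac{(\xi-\zeta)(\Phi'(\xi)-\Phi'(\zeta))}{r}\,\d r .$$

We may assume $f\not\equiv0$ and ${\rm supp}\,f\subset[-R,R]$. For $|x|>R$ we have $\rho(x)\le|x|+R$, and $\xi=\zeta=0$ for $r<|x|-R$. Also $|\xi|,|\zeta|\le\|f\|_\infty/r$. Hence $K(x)\to0$ as $|x|\to\infty$. Integrating $K'$ over $\R\setminus S$ gives $-\sum_{x\in S}(K(x+)-K(x-))$, and this is the stated identity.

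If $\rho$ is continuous, the sum vanishes, and the double integral is nonnegative because $\Phi'$ is nondecreasing. Taking $\Phi(s)=|s|^p$ gives the last assertion for $1<p<\infty$. The cases $p=1$ and $p=\infty$ follow by taking limits. \qed

\subsection{Concluding remarks}\label{remarks}
The dimension-free constant in Theorem \ref{heat} must blow up as $p\to1$. For $u(x)=e^{-|x|^2/4}$ and $|x|\ge\sqrt{2d}$, we have $u^*(x)=e^{-d/2}(\sqrt{2d}/|x|)^d$. Integrating over this region gives
$$\frac{\|\nabla u^*\|_p^p}{\|\nabla u\|_p^p}\ge\frac{2^{p+1}\,d^p\,(2d)^{(d-p)/2}\,e^{-dp/2}}{\big(p(d+1)-d\big)\,(4/p)^{(d+p)/2}\,\Gamma\big(\frac{d+p}2\big)} .$$
For $p=1+1/d$, Stirling's formula shows that the right side is comparable to $\sqrt d=(p-1)^{-1/2}$. Theorem \ref{heat} gives the order $(p-1)^{-1}$, and we do not know which order is correct.

Theorem \ref{peak} shows that the best constant in $\|(Mf)'\|_p\le C\|f'\|_p$ over all of $W^{1,p}(\R)$ is at least $c_p$. By analogy with \cite{LMP}, one may ask whether it equals $c_p$. Since $c_p\to1$ as $p\to1$, a positive answer would imply \eqref{conj}.

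\end{document}
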